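\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[margin=2cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\nor}[2]{{\bf N}_{#1}(#2)}
\begin{document}
\title[Boolean lattices in finite groups]{Boolean lattices in finite groups and the dual Euler totient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a subgroup of a finite group $G$ whose lattice of overgroups is Boolean of rank $\ell$. Lucchini, Moscatiello, Palcoux and Spiga classified these lattices for $\ell\ge 3$ and $G$ alternating or symmetric. They deduced, for those groups, the conjecture of Balodi and Palcoux that the dual Euler totient $\hat\varphi(H,G)$ is nonzero. We prove the conjecture for all finite groups. It follows from a structure theorem: if $\ell\ge4$, then either a normal subgroup splits the lattice, or the indices of its coatoms have a common prime divisor. On the way we classify the lattices of rank at least $4$ in simple groups of Lie type that contain a proper parabolic subgroup. We also show that $\hat\varphi(H,G)$ can be negative, so the proposed bound $\hat\varphi(H,G)\ge 2^{\ell-1}$ is false in general.
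\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a finite group and let $H$ be a subgroup of $G$. The subgroups between $H$ and $G$ form the \emph{overgroup lattice}
$$\OO_G(H):=\{K\mid H\le K\le G\}.$$
This paper concerns the restrictions on the indices $|G:K|$ that arise when this lattice is Boolean.

Ore~\cite{or} showed that, when $\OO_G(H)$ is distributive, $G$ is generated by $H$ and one more element. In their work on a representation-theoretic dual of this theorem, Balodi and Palcoux~\cite{BP} studied the integers
$$\hat\varphi(H,G):=\sum_{K\in\OO_G(H)}\mu(H,K)|G:K|,\qquad \chi(H,G):=-\sum_{K\in\OO_G(H)}\mu(K,G)|G:K|,$$
where $\mu$ is the M\"obius function. The first is the \emph{dual Euler totient}. The second is the reduced Euler characteristic of the poset of cosets $Kg$ with $H\le K<G$. Whether $\chi(1,G)$ can vanish is a problem going back to Brown~\cite{br}.

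When $\OO_G(H)$ is Boolean of rank $\ell$, the two integers agree up to sign, and \cite[Conjecture~1.5]{BP} asserts that they are nonzero. Balodi and Palcoux also asked whether $\hat\varphi(H,G)\ge2^{\ell-1}$, and whether the coset poset is Cohen--Macaulay \cite[Question~1.8]{BP}. The dual of Ore's theorem was later obtained by another method~\cite{pJA}, which leaves these problems open.

The conjecture is proved in~\cite{BP} for prime power index, for group-complemented lattices and for Borel subgroups. Lucchini, Moscatiello, Palcoux and Spiga~\cite[Theorem~1.2]{LMPS} added the cases $\ell\le3$, $G$ solvable, and $G$ alternating or symmetric. We know of no further case in the literature. The last case rests on their main theorem \cite[Theorem~1.1]{LMPS}, which lists the Boolean overgroup lattices of rank at least $3$ in $\Alt(n)$ and $\Sym(n)$. Our main theorem makes no assumption on $G$. It is less explicit than a list, but it is enough to settle the conjecture.

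\begin{theorem}\label{thrm:main}
Let $G$ be a finite group and let $H$ be a subgroup with $\OO_G(H)$ Boolean of rank $\ell\ge4$, with coatoms $G_1,\ldots,G_\ell$. Then at least one of the following holds:
\begin{enumerate}
\item\label{main1} $G$ has a normal subgroup $N$ with $H<HN<G$;
\item\label{main2} some prime divides each of $|G:G_1|,\ldots,|G:G_\ell|$.
\end{enumerate}
\end{theorem}

Some condition on $\ell$ is needed. The subgroups $\Alt(7)$ and $\mathrm{AGL}_3(2)$ of $\Alt(8)$ have indices $8$ and $15$, and they are the coatoms of a Boolean lattice of rank $2$.

The classification in~\cite{LMPS} was prompted by the question of how far BN-pairs account for the Boolean lattices of large rank in simple groups. We prove the following counterpart for groups of Lie type. Our conventions on these groups are in Section~\ref{sec:lieconv}.

\begin{theorem}\label{thrm:lie}
Let $G$ be almost simple with socle $T$ of Lie type in characteristic $p$. Let $H$ be a subgroup with $G=HT$ and with $\OO_G(H)$ Boolean of rank $\ell$. Suppose that some coatom meets $T$ in a parabolic subgroup. Then one of the following holds:
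\begin{enumerate}
\item $H\cap T$ is parabolic, so that $\OO_G(H)$ consists of normalizers of parabolic subgroups;
\item $\ell\le3$ and $H$ has $p$-power index in a coatom that meets $T$ in a parabolic subgroup.
\end{enumerate}
\end{theorem}

Aschbacher~\cite{asch} studied overgroup lattices containing a parabolic subgroup for a different class of lattices. The reduction to almost simple groups in Section~\ref{sec:proof} is in the spirit of Baddeley and Lucchini~\cite{BL}. The proof of Theorem~\ref{thrm:main} uses the classification of the finite simple groups and published lists of maximal subgroups. It does not use the classification in~\cite{LMPS}.

In Sections~\ref{sec:construction} and~\ref{sec:brown} we settle the three problems of Balodi and Palcoux recalled above.

\begin{theorem}\label{thrm:totient}\leavevmode
\begin{enumerate}
\item\label{tot1} If $G$ is a finite group and $\OO_G(H)$ is Boolean, or more generally distributive, then $\hat\varphi(H,G)\ne0$ and $\chi(H,G)\neq0$.
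\item\label{tot2} For every $\ell\ge3601$ there are finite groups $H<G$ with $\OO_G(H)$ Boolean of rank $\ell$ and $\hat\varphi(H,G)<0$.
\end{enumerate}
In particular, the coset poset of a Boolean overgroup lattice is never contractible, but it need not be Cohen--Macaulay.
\end{theorem}

We do not know the least rank at which $\hat\varphi$ can be negative, nor whether $|\hat\varphi(H,G)|\ge 2^{\ell-1}$ always holds.

\tableofcontents

\section{Notation, terminology and basic facts}\label{sec:basic}

All groups are finite. We write $n_r$ for the largest power of the prime $r$ dividing $n$, and $\Phi(X)$ for the Frattini subgroup of $X$. A \emph{member} is an element of $\OO_G(H)$, and a \emph{coatom} is a maximal subgroup of $G$ containing $H$. An \emph{$r$-coatom} is a coatom whose index is not divisible by the prime $r$. We call $\OO_G(H)$ \emph{coprime} if it has an $r$-coatom for every prime $r$.

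In a Boolean lattice every member is the intersection of the coatoms containing it. Moreover, a coatom containing the intersection of two members contains one of them.

\subsection{Preliminary lemmas}
For steps of index $2$, the first lemma is in \cite[Section~10]{LMPS}.

\begin{lemma}\label{l:normal}
Suppose that $\OO_G(H)$ is Boolean and that no coatom is normal in $G$. If $K<L$ are members with $K$ maximal in $L$, then $K$ is not normal in $L$.
\end{lemma}
\begin{proof}
Otherwise $L$ acts by conjugation on $\OO_G(K)$. Exactly one coatom $M$ of this lattice does not contain $L$. As $L$ normalizes all the others, it normalizes $M$. Hence $M\unlhd\langle M,L\rangle=G$.
\end{proof}

\begin{lemma}\label{l:p}
Suppose that $\OO_K(H)$ is Boolean and that $Q$ is a normal $p$-subgroup of $K$. Let $X_1,\ldots,X_m$ be the coatoms of $\OO_K(H)$ not containing $Q$. Then $\Phi(Q)\le H$, each $Q/(X_i\cap Q)$ is a chief factor of $K$, and $Q/(H\cap Q)$ is the direct sum of these $m$ irreducible $K$-modules.
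\end{lemma}
\begin{proof}
As $H$ is an intersection of maximal subgroups of $K$, we have $\Phi(Q)\le\Phi(K)\le H$. Thus $N_i:=X_i\cap Q$ is normal in $X_iQ=K$, and $Q/N_i$ is a chief factor because $X_i$ is maximal. Also $H\cap Q=\bigcap_i N_i$. By Dedekind's law,
$$H\Big(Q\cap\bigcap_{j\ne i}N_j\Big)=HQ\cap\bigcap_{j\ne i}X_j.$$
This member is not contained in $X_i$, so $Q\cap\bigcap_{j\neq i}N_j$ maps onto $Q/N_i$. Therefore $Q$ maps onto $\bigoplus_iQ/N_i$.
\end{proof}

\begin{hypothesis}\label{hyp}{\em
The group $G$ is almost simple with socle $T$, the subgroup $H$ is proper, $G=HT$, and $\OO_G(H)$ is Boolean of rank $\ell$. For $K\le G$ we put $K_0:=K\cap T$. Thus $|G:K|=|T:K_0|$ for every member $K$.}
\end{hypothesis}

\begin{lemma}\label{l:two}
Assume Hypothesis~$\ref{hyp}$. Let $X$ and $Y$ be distinct coatoms and let $D:=X\cap Y$.
\begin{enumerate}
\item $D$ is a non-normal maximal subgroup of both $X$ and $Y$, and it lies in no third coatom.
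\item Every chief series of $X$ through $X_0$ has a factor $A/A_1$ with $A\le X_0$, $A_1\le D$ and $DA=X$. The index $|X:D|$ divides $|A/A_1|$, with equality if $A/A_1$ is abelian.
\item If $X$ is an $r$-coatom, then $|G:Y|_r$ divides $|X:D|$.
\end{enumerate}
\end{lemma}
\begin{proof}
No coatom contains $T$, so none is normal, and (1) follows from Lemma~\ref{l:normal}. Since $DX_0=X$, the first term $A$ of the series that is not contained in $D$ lies in $X_0$. This gives (2). Finally, $|G:Y|$ divides $|G:X||X:D|$, which gives (3).
\end{proof}

We also need Scott's lemma~\cite{scott}.

\begin{fact}\label{f:scott}{\rm
Let $T_1,\ldots,T_k$ be isomorphic non-abelian simple groups, and let $S\le T_1\times\cdots\times T_k$ project onto every factor. Then there is a partition of $\{1,\ldots,k\}$ such that $S$ is the direct product, over the parts $I$, of full diagonal subgroups of $\prod_{i\in I}T_i$.}
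\end{fact}

\subsection{Groups of Lie type}\label{sec:lieconv}
A simple group of Lie type is always taken with a fixed split BN-pair, in characteristic $p$. We regard $\Alt(5)$, $\Alt(6)\cong\mathrm{Sp}_4(2)'$, $\Alt(8)$, $G_2(2)'$ and ${}^2G_2(3)'$ as $\mathrm{PSL}_2(4)$, $\mathrm{PSL}_2(9)$, $\mathrm{PSL}_4(2)$, $\mathrm{PSU}_3(3)$ and $\mathrm{PSL}_2(8)$. The Tits group ${}^2F_4(2)'$ is counted as sporadic.

Let $T$ be of Lie type and let $T\le G\le\Aut(T)$. Let $B$ be a Borel subgroup of $T$ and let $U:=O_p(B)$. Let $W$ be the Weyl group of the BN-pair, in its reflection representation with roots of unit length. We write $\Pi$ for the set of simple roots and $U_\delta$ for the root subgroups. For $J\subseteq\Pi$, let $P_J\ge B$ be the standard parabolic subgroup and let $L_J:=\langle U_{\gamma},U_{-\gamma}\mid\gamma\in J\rangle$. The \emph{radical} of a parabolic subgroup is its largest normal $p$-subgroup. We call $K\le G$ \emph{parabolic} if $K\cap T$ is parabolic.

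Let $C$ be the subgroup of $G$ normalizing both $B$ and the standard opposite Borel subgroup. The following is standard; see \cite[Chapter~2]{GLS} and \cite[Section~2.8]{carter}.

\begin{fact}\label{f:lie}{\rm\leavevmode
\begin{enumerate}
\item $G=TC$, and $C$ permutes the root subgroups through a group $\Gamma$ of symmetries of the Coxeter diagram. The maximal subgroups of $G$ containing $B$ but not $T$ are the groups $P_{\Pi\setminus O}C$, where $O$ is a $\Gamma$-orbit on $\Pi$.
\item If $P$ and $P'$ are parabolic subgroups of $T$ with radicals $Q$ and $Q'$, then $(P\cap P')Q$ is parabolic with radical $(P\cap Q')Q$. Moreover $P=\nor TQ$, and ${\bf C}_T(Q)\le Q$ when $P\ne T$.
\item For $\alpha\in\Pi$, the group $C\cap T$ is irreducible on $U_\alpha/\Phi(U_\alpha)$, except possibly when $L_{\{\alpha\}}$ has type ${}^2A_2(2)$. In that case $|U_\alpha/\Phi(U_\alpha)|=4$ and $\Gamma=1$.
\end{enumerate}}
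\end{fact}

Part (3) is visible in the rank one group $L_{\{\alpha\}}$. There $U_\alpha/\Phi(U_\alpha)$ is the additive group of a field, and the Cartan subgroup acts by scalars that generate this field.

\begin{fact}\label{f:howlett}{\rm
Suppose that $T$ is not $\mathrm{Sp}_{2n}(2)$, $F_4(2)$ or $G_2(3)$. Then $U=\langle U_\alpha\mid\alpha\in\Pi\rangle$; see \cite[Lemma~7]{howlett} and \cite[Chapter~II]{abr}. Moreover, $L_J$ is quasisimple whenever $J$ is connected and $|J|\ge2$; see \cite[Chapter~2]{GLS}.}
\end{fact}

\section{Boolean intervals containing a maximal parabolic subgroup}\label{sec:lie}

We keep the notation of Section~\ref{sec:lieconv}. Overgroups of unipotent radicals were studied in depth by Timmesfeld~\cite{tim}. The case that we need has a short proof.

\begin{lemma}\label{l:radical}
Let $X$ be a maximal subgroup of $G$ with $T\nleq X$. If $X$ contains the radical of a proper parabolic subgroup of $T$, then $X$ is parabolic.
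\end{lemma}
\begin{proof}
Choose a parabolic subgroup $P$ of $T$ whose radical $Q$ lies in $X$ and is as large as possible. Let $x\in X$. The parabolic subgroup $(P\cap P^x)Q$ has radical $(P\cap Q^x)Q\le X$. By the choice of $P$ this radical is $Q$, and hence $(P\cap P^x)Q=P$. It follows that $P$ normalizes $\langle Q,Q^x\rangle$.

So $P$ normalizes $Y:=\langle Q^x\mid x\in X\rangle$. As $1<Y<T$, we have $\nor GY=X$, and thus $P\le X$.
\end{proof}

\begin{lemma}\label{l:top}
Suppose that $T$ is not $\mathrm{Sp}_{2n}(2)$, $F_4(2)$ or $G_2(3)$. Let $Q$ be the radical of $P_{\Pi\setminus O}$ and let $R:=[Q,U]\Phi(Q)$. Then $R$ contains every root subgroup $U_\delta\le Q$ with $\delta\notin\Pi$. In particular, $Q/R$ is a quotient of $\bigoplus_{\alpha\in O}U_\alpha/\Phi(U_\alpha)$.
\end{lemma}
\begin{proof}
The product $U^*$ of the non-simple positive root subgroups is normal in $U$, with quotient $\prod_{\alpha\in\Pi}U_\alpha$. By Fact~\ref{f:howlett},
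$$|U:\Phi(U)|\le\prod_{\alpha\in\Pi}|U_\alpha:\Phi(U_\alpha)|=|U:U^*\Phi(U)|,$$
so $U^*\le\Phi(U)$. By the Levi decomposition, $Q$ has a complement in $U$. Hence $Q/R$ is an elementary abelian direct factor of $U/R$, and $Q\cap\Phi(U)\le R$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thrm:lie}$]
Let $P$ be minimal among the parabolic members. Choose $B\le P_0$ and let $Q$ be the radical of $P_0$. Let $M_1,\ldots,M_a$ be the coatoms containing $P$, so that $a\ge1$. Write $(M_i)_0=P_{\Pi\setminus O_i}$ and let $Q_i$ be its radical. Then $Q=Q_1\cdots Q_a$.

If a coatom $X$ contains $Q$, then $X$ is parabolic by Lemma~\ref{l:radical}. Then $P_0\cap X_0=(P_0\cap X_0)Q$ is parabolic, and $P\le X$ by minimality. Thus $HQ$ and $P$ lie in the same coatoms, that is,
$$P=HQ.$$
Put $m:=\ell-a$. If $m=0$, then $H=P$ and part~(1) holds. We assume $m\ge1$ and prove that $a=1$ and $m\le2$, which gives part~(2).

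By Lemma~\ref{l:p} applied to $P$, we have $\Phi(Q)\le H$ and
\begin{equation}\label{eq:sum}
Q/(H\cap Q)\text{ is a direct sum of $m$ irreducible $P$-modules.}
\end{equation}
Let $X$ be a coatom not containing $P$. Then $X$ fails to contain some $Q_i$. For all $i$ and $j$ we have $[Q_i,Q_j]\le\Phi(Q)\cap Q_i\le X\cap Q_i$. Lemma~\ref{l:p} applied to $M_i$ now gives:
\begin{equation}\label{eq:cent}
\text{if $Q_i\nleq X$, then $Q_i/(X\cap Q_i)$ is a chief factor of $M_i$ centralized by every $Q_j$.}
\end{equation}

\smallskip\noindent\textsc{Case 1:} some coatom $X$ not containing $P$ is parabolic.

\smallskip\noindent Say $Q_1\nleq X$. We show that $X_0$ is opposite to $(M_1)_0$. The group $X_0$ is conjugate to $P_{\Pi\setminus O'}$ for a $\Gamma$-orbit $O'$. By the Bruhat decomposition, the $T$-class of the pair $((M_1)_0,X_0)$ corresponds to a double coset $W_{\Pi\setminus O_1}wW_{\Pi\setminus O'}$. As $H$ normalizes both subgroups and $G=HT$, this double coset is $\Gamma$-invariant. We take $w$ to be its unique shortest element, so $\Gamma$ fixes $w$. For the purpose of proving oppositeness, we may conjugate $X$ by an element of $(M_1)_0$ and assume that $X_0=wP_{\Pi\setminus O'}w^{-1}$.

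For $O\subseteq\Pi$, let $\lambda_O$ be the vector having inner product $1$ with the roots in $O$ and $0$ with the other simple roots. Put $\lambda:=w\lambda_{O'}$. This nonzero vector is $\Gamma$-invariant. A root subgroup $U_\delta$ lies in $X_0$ if and only if $(\lambda,\delta)\ge0$, and it lies in $O_p(X_0)$ if and only if $(\lambda,\delta)>0$.

Since $X\cap M_1$ is maximal in $M_1$, we have $(M_1)_0=((M_1)_0\cap X_0)Q_1$. By Fact~\ref{f:lie}(2), $M_1\cap O_p(X_0)\le Q_1$. Hence neither $U_\beta$ nor $U_{-\beta}$ lies in $O_p(X_0)$ when $\beta\in\Pi\setminus O_1$, so $\lambda$ is orthogonal to $\Pi\setminus O_1$. Being $\Gamma$-invariant, $\lambda$ is a multiple of $\lambda_{O_1}$. The multiple is negative because $X\neq M_1$. So the two parabolic subgroups are opposite, and $X\cap Q_1=1$.

If $a\ge2$, then \eqref{eq:cent} gives $Q_2\le{\bf C}_T(Q_1)\le Q_1$, which is false. So $a=1$ and $Q$ is a minimal normal subgroup of $P$. By \eqref{eq:sum}, $m=1$.

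\smallskip

From now on, every coatom $X$ not containing $P$ is non-parabolic. By Lemma~\ref{l:radical}, such an $X$ contains no $Q_i$. So \eqref{eq:cent} applies to every $i$.

\smallskip\noindent\textsc{Case 2:} $T=G_2(3)$ or $T=F_4(2)$.

\smallskip\noindent We use the lists of maximal subgroups in \cite{atlas,NW}. As $|G:P|$ is prime to $p$, the number $|G:X|_p$ divides $|P:X\cap P|=|Q:X\cap Q|$. This is the order of the summand of \eqref{eq:sum} that corresponds to $X$.

For $G_2(3)$, the chief factors of $P$ inside $Q$ have order at most $3^2$. But a non-parabolic coatom has $|G:X|_3\ge3^3$, so this case does not occur.

For $F_4(2)$, the chief factors of $P$ inside $Q$ have order at most $2^8$. So $|X_0|_2\ge2^{16}$, which forces $G=T$, $X\cong\mathrm{Sp}_8(2)$ and $|G:X|_2=2^8$. Thus every summand of \eqref{eq:sum} has order $2^8$. Only the maximal parabolic subgroups $(2^{1+8}\times2^6){:}\mathrm{Sp}_6(2)$ have such a chief factor, and they have just one. Hence $a=m=1$.

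\smallskip\noindent\textsc{Case 3:} $T=\mathrm{Sp}_{2n}(2)$ with $n\ge3$.

\smallskip\noindent Here $G=T$, and the $M_i$ are the stabilizers of the terms of a flag of totally isotropic subspaces. Let $M_1$ stabilize the largest one, $V$, of dimension $d$. Its Levi factor is $\mathrm{GL}_d(2)\times\mathrm{Sp}_{2n-2d}(2)$. The group $Q_1$ has an invariant series with factors $\Lambda^2V$, $V$ and $V\otimes(V^\perp/V)$, each zero or irreducible. If $d<n$, the first factor is $[Q_1,Q_1]$. If $d=n$, the last factor is zero.

So $Q_1/\Phi(Q_1)$ has at most two composition factors, and when $d\ge2$ neither is centralized by $\mathrm{GL}_d(2)$. If $a\ge2$, then $d\ge 2$ and $Q_2$ contains a root subgroup of $\mathrm{GL}_d(2)$. The conjugates of this root subgroup generate $\mathrm{GL}_d(2)$, contradicting \eqref{eq:cent}. Hence $a=1$, and \eqref{eq:sum} gives $m\le2$.

\smallskip\noindent\textsc{Case 4:} $T$ is any other group of Lie type.

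\smallskip\noindent Suppose $a\ge2$, and put $N:=X\cap Q_1$. Take a shortest path in the Coxeter diagram from $O_2$ to $O_1$. Let $\gamma\in O_2$ be its first node, $\alpha\in O_1$ its last node, and $\beta$ the node before $\alpha$. Let $J$ consist of all its nodes except $\alpha$.

Then $L_J\le M_1$, and $L_J$ is generated by the $L_J$-conjugates of $U_\gamma\le Q_2$. This is clear if $|J|=1$, and otherwise it follows from Fact~\ref{f:howlett}. By \eqref{eq:cent}, $L_J$ centralizes $Q_1/N$. As $L_J$ contains a representative of the reflection $s_\beta$, we get $U_\alpha N=U_{s_\beta\alpha}N$. The root $s_\beta\alpha$ is not simple, so Lemma~\ref{l:top} gives $U_\alpha\le N[Q_1,U]$.

This last group is $C$-invariant, so it contains $U_{\alpha'}$ for all $\alpha'\in O_1$. By Lemma~\ref{l:top} it equals $Q_1$. This is impossible, because $U$ is a $p$-group acting on the non-trivial $p$-group $Q_1/N$. Thus $a=1$.

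Suppose now $m\ge3$. Each summand $S$ of \eqref{eq:sum} has a nonzero $C$-invariant quotient $S/[S,U]$. By Lemma~\ref{l:top}, the $C$-module
$$F:=\bigoplus_{\alpha\in O_1}U_\alpha/\Phi(U_\alpha)$$
maps onto a direct sum of three nonzero modules. By Fact~\ref{f:lie}(3), this forces $|O_1|=3$, so $T=\mathrm{P}\Omega_8^+(q)$. Moreover, $F$ itself is a direct sum of three nonzero $C$-submodules.

If $q>3$, choose $t\in\mathbb F_q^*$ with $t^2\neq1$. For $\alpha\in O_1$, the element $h_\alpha(t)$ of the Cartan subgroup acts non-trivially on $U_\alpha$ and centralizes the other two root subgroups. So the three root subgroups are pairwise non-isomorphic $(C\cap T)$-modules. As $C$ permutes them transitively, $F$ is irreducible, a contradiction.

If $q\le3$, the three submodules have order $q$, so every $3$-element of $C$ centralizes $F$. But some $3$-element of $C$ permutes $O_1$ cyclically. Therefore $m\le2$.
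\end{proof}

\begin{corollary}\label{cor:lie}
Assume Hypothesis~$\ref{hyp}$ with $T$ of Lie type. If $\OO_G(H)$ is coprime, then it has a parabolic coatom and $\ell\le3$.
\end{corollary}
\begin{proof}
A $p$-coatom contains a conjugate of $U$, so it is parabolic by Lemma~\ref{l:radical}. Suppose $\ell\ge4$. By Theorem~\ref{thrm:lie}, all members are parabolic and $|\Pi|\ge4$. Let $T$ be defined over $\mathbb F_q$, and let $e$ be as follows.
$$\begin{array}{c|cccccccc}
T&A_n&B_n,C_n,{}^2D_n&D_n&{}^2A_n,\ n\text{ odd}&{}^2A_n,\ n\text{ even}&F_4,E_6&{}^2E_6,E_7&E_8\\\hline
e&n+1&2n&2n-2&2n&2n+2&12&18&30
\end{array}$$
Unless $(q,e)=(2,6)$, Zsigmondy's theorem~\cite{zi} gives a prime $r$ modulo which $q$ has order $e$. By the order formulas, $r$ divides $|T|$ but not the order of any proper parabolic subgroup.

The remaining groups are $\mathrm{PSL}_6(2)$ and $\Omega_8^+(2)$. Their maximal parabolic subgroups have indices $63$, $651$, $1395$ and $135$, $1575$, all divisible by $3$. So in no case is the lattice coprime.
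\end{proof}

\section{Boolean intervals in alternating and symmetric groups}\label{sec:alt}

Let $\Omega$ be a set of cardinality $n$. We write $\nor G\Gamma$ and $\nor G\Sigma$ for the stabilizers of a subset $\Gamma$ and of a partition $\Sigma$. Part (1) of the next fact is classical \cite[Section~3.3]{DM}. Parts (2) and (3) are contained in \cite[Theorem~1.2]{jones}.

\begin{fact}\label{f:prim}{\rm
Let $n\ge9$, and let $X$ be a primitive subgroup of $\Sym(\Omega)$ not containing $\Alt(\Omega)$.
\begin{enumerate}
\item $X$ contains no double transposition and no cycle of prime length at most $n-3$.
\item If $n$ is prime, then $X\le\mathrm{AGL}_1(n)$, or $\mathrm{PGL}_d(q)\le X\le\mathrm{P}\Gamma\mathrm{L}_d(q)$ with $n=(q^d-1)/(q-1)$, or $(X,n)$ is one of $(\mathrm{PSL}_2(11),11)$, $(M_{11},11)$, $(M_{23},23)$.
\item If $n-1$ is a prime dividing $|X|$, then $X$ lies in $\mathrm{AGL}_d(2)$, $\mathrm{PGL}_2(n-1)$, $M_{12}$ or $M_{24}$, in the natural action. In particular, every non-identity element of $X$ moves at least $8$ points.
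\end{enumerate}}
\end{fact}

Some steps of the next proof parallel the treatment of intransitive coatoms in \cite[Section~6]{LMPS}.

\begin{theorem}\label{thrm:alt}
Assume Hypothesis~$\ref{hyp}$ with $T=\Alt(\Omega)$, where $n=7$ or $n\ge9$. Then $\OO_G(H)$ is not coprime.
\end{theorem}
\begin{proof}
Suppose that it is coprime.

Let $n=7$. A $5$-coatom $X$ is the stabilizer of a point or of a pair, and a $7$-coatom $Y$ is $\mathrm{PSL}_3(2)$ or $\mathrm{AGL}_1(7)$. So $D:=X\cap Y$ has order $24$, $8$, $6$ or $2$. It is maximal in $X$ only if $G=T$ and $D=T\cap(\Sym(2)\,\mathrm{wr}\,\Sym(3))$. Then some transposition normalizes $D$ but not $Y$, so $D$ lies in a third coatom. This contradicts Lemma~\ref{l:two}.

Let $n\ge9$. By Fact~\ref{f:prim}(1), the index of a primitive coatom is divisible by all primes up to $n-3$. By Bertrand's postulate there is a prime $r$ with $n/2<r\le n-3$, and it divides the order of no imprimitive transitive group. So an $r$-coatom has the form $X=\nor G\Gamma$, with $1\le k:=|\Gamma|<n/2$. Put $\Gamma':=\Omega\setminus\Gamma$.

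Suppose that $\Gamma$ or $\Gamma'$ is the disjoint union of two non-empty $H$-invariant sets $\Gamma_1$ and $\Gamma_2$. Then $X$ contains $\nor G{\Gamma_1}\cap\nor G{\Gamma_2}$, but it contains neither of these two members. This is impossible in a Boolean lattice. So the orbits of $H$ are $\Gamma$ and $\Gamma'$, and every member not contained in $X$ is transitive.

\smallskip\noindent\textsc{Case 1:} $k=1$.

\smallskip\noindent All the other coatoms are $2$-transitive. So $n=|G:X|$ has no prime divisor up to $n-3$, and $n$ is prime. Let $Y$ be another coatom. The group $D:=X\cap Y$ is maximal in $X$, is transitive on $\Gamma'$, and contains no double transposition. Hence it is primitive on $\Gamma'$.

By Fact~\ref{f:prim}(2) and the maximality of $Y$, either $Y\le\mathrm{P}\Gamma\mathrm{L}_2(2^f)$ with $n=2^f+1\ge17$, or $G=T$ and $Y$ is $M_{11}$ or $M_{23}$. In the first case, $D<\mathrm{AGL}_f(2)<X$. In the second case, $D$ has index $2$ in its normalizer in $\Sym(\Gamma')$, while $Y$ is self-normalizing in $\Sym(\Omega)$. So $D$ lies in a second $\Sym(\Omega)$-conjugate of $Y$. Both cases contradict Lemma~\ref{l:two}.

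\smallskip\noindent\textsc{Case 2:} $k\ge2$.

\smallskip\noindent The index $|G:X|=\binom nk$ has a prime divisor at most $n-3$. This is clear for $k=2$. For $k\geq3$ it holds because $\binom nk>n(n-2)$, and the larger primes contribute at most $n(n-2)$. Hence some coatom is imprimitive, say $Y=\nor G\Sigma$.

The group $D:=X\cap Y$ is transitive on $\Gamma$ and on $\Gamma'$. So either every block of $\Sigma$ meets both sets, or $\Gamma$ is a union of blocks. As $|\Gamma'|>|\Gamma|$, in both cases $\Sigma$ induces a non-trivial regular partition $\Sigma'$ of $\Gamma'$. By maximality, $D=\nor X{\Sigma'}$. Thus $D$ has an element fixing $\Gamma$ pointwise and interchanging two parts of $\Sigma'$, which excludes the first case. Also $D$ induces $\Sym(\Gamma)$ on $\Gamma$, so $\Gamma\in\Sigma$.

The same holds for every imprimitive coatom. The intersection of two such coatoms is not contained in $X$, so it is transitive, and both partitions consist of the images of $\Gamma$ under it. Hence $Y$ is the only imprimitive coatom.

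Now $\binom{n-1}{k-1}$ divides both
$$|G:X|=\frac nk\binom{n-1}{k-1}\qquad\text{and}\qquad|G:Y|=\prod_{i=1}^{n/k}\binom{ik-1}{k-1}.$$
So it has no prime divisor up to $n-3$, and hence it is at most $n-1$. Therefore $k=2$ and $n-1$ is prime.

An $(n-1)$-coatom $Z$ is then primitive. The kernel $E$ of the action of $Y$ on $\Sigma$ is a $2$-group containing a double transposition. So $E\nleq Z$, and $(Y\cap Z)E=Y$. Thus $Z$ has an element of order $3$ inducing a $3$-cycle on $\Sigma$. This element moves exactly six points, contradicting Fact~\ref{f:prim}(3).
\end{proof}

\section{Boolean intervals in sporadic groups}\label{sec:spor}

In this section we use the notation of the Atlas~\cite{atlas}. We use its lists of maximal subgroups, with the completions and corrections collected in~\cite{wilson}; for the Monster see~\cite{DLP}. The possibilities for $X_0$ and $Y_0$ listed below cover both $G=T$ and $G=T.2$.

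\begin{theorem}\label{thrm:spor}
Assume Hypothesis~$\ref{hyp}$ with $T$ a sporadic group or the Tits group. Then $\OO_G(H)$ is not coprime.
\end{theorem}
\begin{proof}
Suppose that it is coprime, so that $\ell\ge2$. We use Lemma~\ref{l:two} throughout, and $D$ always denotes $X\cap Y$.

For a prime $p$, consider the maximal subgroups $X$ of $G$ with $T\nleq X$ and $p\nmid|G:X|$. Let $c_p$ be the largest $p$-part of the order of a chief factor of such an $X$ inside $X_0$. Since a $p$-coatom exists,
\begin{equation}\label{eq:cp}
|G:Y|_p\le c_p\quad\text{for every coatom }Y.
\end{equation}
For ten groups, Table~\ref{tab} lists the possible $r$-coatoms $Y$ and $p$-coatoms $X$. In each row \eqref{eq:cp} fails.

\begin{table}[ht]\small
\begin{tabular}{llp{3.7cm}lp{5.6cm}cc}
\toprule
$T$&$r$&$Y_0$&$p$&$X_0$&$c_p\le$&$|G:Y|_p\ge$\\\midrule
$M_{22}$&11&$L_2(11)$&2&$2^4{:}A_6$, $2^4{:}S_5$&$2^4$&$2^5$\\
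$J_3$&19&$L_2(19)$, $19{:}9$&2&$2^{1+4}{:}A_5$, $2^{2+4}{:}(3\times S_3)$&$2^4$&$2^5$\\
${}^2F_4(2)'$&13&$L_3(3){:}2$, $L_2(25)$, $13{:}6$&2&$2.[2^8].5.4$, $2^2.[2^8].S_3$&$2^4$&$2^6$\\
$Ru$&29&$L_2(29)$&2&$2^{3+8}{:}L_3(2)$, $2^{1+4+6}.S_5$&$2^8$&$2^{12}$\\
$He$&17&$S_4(4){:}2$&7&$7^2{:}2L_2(7)$, $7^{1+2}{:}(S_3\times3)$&$7^2$&$7^3$\\
$HN$&19&$U_3(8){:}3$&5&$5^{1+4}{:}2^{1+4}.5.4$, $5^{2+1+2}.4A_5$&$5^4$&$5^6$\\
$Th$&13&${}^3D_4(2){:}3$, $L_3(3)$,\newline $(3\times G_2(3)){:}2$&5&$5^{1+2}{:}4S_4$, $5^2{:}\mathrm{GL}_2(5)$&$5^2$&$5^3$\\
$Co_2$&23&$M_{23}$&2&$2^{10}{:}M_{22}{:}2$, $2^{1+8}{:}S_6(2)$,\newline $2^{4+10}.(S_5\times S_3)$&$2^{10}$&$2^{11}$\\
$Co_1$&5&$5^{1+2}{:}\mathrm{GL}_2(5)$,\newline $5^3{:}(4\times A_5).2$&2&$2^{11}{:}M_{24}$, $2^{2+12}{:}(A_8\times S_3)$,\newline $2^{1+8}.O_8^+(2)$, $2^{4+12}.(S_3\times3S_6)$&$2^{12}$&$2^{16}$\\
$\mathbb M$&71&$L_2(71)$&13&$13^2{:}4L_2(13).2$, $13^{1+2}{:}(3\times4S_4)$&$13^2$&$13^3$\\
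\bottomrule
\end{tabular}
\medskip
\caption{Groups excluded by \eqref{eq:cp}}\label{tab}
\end{table}

We treat the other seventeen groups in turn. We use twice that an almost simple primitive group with socle $U_4(2)$ has degree $27$, $36$, $40$ or $45$, none of which is divisible by $16$.

\smallskip\noindent\textsc{Case} $M_{23}$, $J_1$, $J_4$, $Ly$, $Fi_{24}'$, $\mathbb B$. Let $r$ be $23$, $19$, $43$, $67$, $29$, $47$, respectively. An $r$-coatom $Y$ is a Frobenius group with kernel of order $r$. The coatoms of $\OO_Y(H)$ are not normal in $Y$, so they do not contain the kernel. By Lemma~\ref{l:p} there is only one of them. Thus $\ell=2$ and $|Y:H|=r$. The index of the other coatom $X$ divides $r|G:Y|$ and is prime to $|G:Y|$, so it equals $r$. This forces $G=M_{23}$ and $X=M_{22}$. But then $H$ has order $11$ and is not maximal in $X$.

\smallskip\noindent\textsc{Case} $M_{11}$. An $11$-coatom is $L_2(11)$, whose maximal subgroups have orders $60$, $55$, $12$. A $3$-coatom is $M_{10}$ or $3^2{:}SD_{16}$, and neither has a maximal subgroup of such an order.

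\smallskip\noindent\textsc{Case} $M_n$ with $n\in\{12,24\}$. Let $Y$ be an $(n-1)$-coatom. If $Y_0=L_2(n-1)$, then $(|G:Y|_2,c_2)$ is $(2^4,2^2)$ or $(2^7,2^6)$, contradicting \eqref{eq:cp}. So $G=T$, and $Y$ is the stabilizer of a point in a $5$-transitive action.

In this action a $3$-coatom $X$ is either transitive and imprimitive, or the stabilizer of a $3$-set. In the first case $D$ is not maximal in $X$. In the second case $D$ stabilizes a set of size $2$ or $4$. The stabilizer of this set in $G$ lies in neither $X$ nor $Y$, so $D$ lies in a third coatom.

\smallskip\noindent\textsc{Case} $J_2$. A $7$-coatom has index divisible by $25$. So a $5$-coatom $Y$ has a chief factor of order divisible by $25$, which excludes $Y_0=A_5\times D_{10}$. Thus $Y_0=5^2{:}D_{12}$, and $|G:Y|_2=2^5>2^4=c_2$.

\smallskip\noindent\textsc{Case} $HS$. Let $Y$ be an $11$-coatom and $X$ a $5$-coatom. Since $|T:M_{11}|_2=2^5>2^4=c_2$, we have $Y_0=M_{22}$. Hence
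$$|D_0|\in\{20160,5760,2520,1920,1344,720,660\}.$$
Either $|X_0|=2000$, or $G=T$ and $X=U_3(5){:}2$. None of the numbers above divides $2000$. None of them is among the orders $126000$, $5040$, $2000$, $1440$, $480$, $336$ of the maximal subgroups of $U_3(5){:}2$.

\smallskip\noindent\textsc{Case} $Co_3$. A $23$-coatom is $Y=M_{23}$, with $|G:Y|_3=3^5$. A $3$-coatom $X$ is $3^{1+4}{:}4S_6$ or $3^5{:}(2\times M_{11})$. It must be the latter, with $D\cong2\times M_{11}$. But $M_{23}$ has no such maximal subgroup.

\smallskip\noindent\textsc{Case} $O'N$. For a $31$-coatom $Y$, the order of $Y_0$ divides $2^5\cdot3\cdot5\cdot31$, so $3^3$ divides $|G:Y|$. For a $3$-coatom $X$, the group $X_0$ is $(3^2{:}4\times A_6).2$ or $3^4{:}2^{1+4}D_{10}$. It must be the latter, with $|X:D|$ a power of $3$. Then $2^6$ divides $|D_0|$, which is impossible.

\smallskip\noindent\textsc{Case} $Suz$. Let $X$ be a $2$-coatom and $Y$ a $3$-coatom. Then
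\begin{align*}
X_0&\in\{2^{1+6}.U_4(2),\ 2^{4+6}{:}3A_6,\ 2^{2+8}{:}(A_5\times S_3)\},\\
Y_0&\in\{3.U_4(3){:}2,\ 3^5{:}M_{11},\ 3^{2+4}{:}2(A_4\times2^2).2\}.
\end{align*}
So $2^5$ divides $|X:D|$. Hence $|X:D|$ is the order of an abelian chief factor, namely $2^6$, $2^6$ or $2^8$, respectively. Thus $D_0$ is non-solvable of order $51840$, $17280$ or $1440$. This forces $Y_0=3.U_4(3){:}2$ and $|Y:D|\in\{378,1134,13608\}$. But no almost simple primitive group with socle $U_4(3)$ has one of these degrees.

\smallskip\noindent\textsc{Case} $Fi_{22}$. Let $X$, $Y$, $Z$ be a $2$-coatom, a $3$-coatom and a $5$-coatom. Then
\begin{align*}
X_0&\in\{2^{10}{:}M_{22},\ 2^{5+8}{:}(S_3\times A_6),\ (2\times2^{1+8}){:}U_4(2){:}2\},\\
Y_0&\in\{O_7(3),\ 3^{1+6}{:}2^{3+4}{:}3^2{:}2,\ 3^5{:}U_4(2){:}2\},\\
Z_0&\in\{O_8^+(2){:}S_3,\ {}^2F_4(2)',\ S_{10}\}.
\end{align*}
Here $|G:Y|_2$ is $2^8$, $2^9$ or $2^{10}$, respectively. So $|X:D|$ is the order of an abelian chief factor and is at least $2^8$. The first possibility for $X_0$ is excluded because $11\nmid|Y|$. Hence $|X:D|=2^8$ and $Y=O_7(3)$. The second possibility is excluded because $O_7(3)$ has no maximal subgroup of order $69120$.

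So $X$ has a normal subgroup $Q=2\times2^{1+8}$ with $Q/{\bf Z}(Q)$ a chief factor. As $16$ divides $|G:Z|$, both $X\cap Y$ and $X\cap Z$ contain ${\bf Z}(Q)$ but not $Q$. This contradicts Lemma~\ref{l:p} applied to $\OO_X(X\cap Y\cap Z)$.

\smallskip\noindent\textsc{Case} $Fi_{23}$. A $3$-coatom $X$ is $O_8^+(3){:}S_3$, $3^{1+8}.2^{1+6}.3^{1+2}.2S_4$ or $3^3.[3^7].(2\times L_3(3))$. Its order is divisible by none of $11$, $23$ and $2^{15}$. A $23$-coatom $Y$ is $2^{11}.M_{23}$ or $L_2(23)$. Every maximal subgroup of the former has order divisible by $23$ or by $2^{15}$. So $Y=L_2(23)$ and $|D|=24$.

Now $|X|/24$ divides the order of a chief factor only for $X=O_8^+(3){:}S_3$. In that case, by maximality, $D$ meets $O_8^+(3)$ in a self-normalizing subgroup of order $4$. This is impossible, as that subgroup is not a Sylow $2$-subgroup.

\smallskip\noindent\textsc{Case} $McL$. Let $X$ be a $5$-coatom and $Y$ an $11$-coatom. Then $X_0$ is $U_3(5)$ or $5^{1+2}{:}3{:}8$. Moreover, $Y$ is $M_{22}$ or $M_{11}$ if $G=T$, and $Y=M_{11}\times2$ otherwise. So $D_0$ is maximal in $Y_0$.

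If $X$ is solvable, then $D_0$ is solvable of order $120$, and $Y_0$ has no such maximal subgroup. Thus $X_0=U_3(5)$, and comparing orders shows that $D_0$ is $A_7$ or $M_{10}$. If $G\ne T$, then $D=M_{10}\times2$, whereas the maximal subgroups of this order in $U_3(5){:}2$ are isomorphic to $\Aut(A_6)$. So $G=T$.

The group $X=U_3(5)$ has three classes of subgroups $A_7$. Each gives an action on the Hoffman--Singleton graph, and the edge stabilizers in these actions form the three classes of subgroups $M_{10}$. We number the classes of $A_7$ and of $M_{10}$ correspondingly. The group $X^*:=\nor{\Aut(T)}X=U_3(5){:}2$ acts on the three labels as a transposition.

Consider the rank $3$ action of $\Aut(T)$ on $275$ points. In $T$, the point stabilizer is $U_4(3)$ and the two-point stabilizers are $3^4{:}A_6$ and $L_3(4)$. The group $X$ fixes no point, and its proper subgroups of index at most $275$ have index $50$, $126$, $175$ or $252$. So its orbits have lengths $50$, $50$, $175$.

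Since $A_7$ cannot fix two points, the two short orbits correspond to different classes, say $1$ and $2$. Then $X^*$ interchanges these labels and fixes $3$. So the point stabilizers in the long orbit are the groups $M_{10}$ of class $3$.

It follows that either $D$ has an orbit of length at most $2$, or $D$ is an $A_7$ of class $3$. In the first case $D$ lies in a third coatom $U_4(3)$, $3^4{:}M_{10}$ or $L_3(4){:}2$. In the second case $Y=M_{22}$, and some $x\in X^*\setminus T$ normalizes $D$. As $x$ interchanges the two classes of subgroups $M_{22}$, the group $Y^x$ is a third coatom containing $D$.
\end{proof}

\section{Proof of Theorem~$\ref{thrm:main}$}\label{sec:proof}

Suppose that neither conclusion holds. We may factor out the core of $H$. Let $N$ be a minimal normal subgroup of $G$. Then $G=HN$. The map $K\mapsto K\cap N$ is an isomorphism, preserving indices, from $\OO_G(H)$ onto the lattice $\mathcal L$ of $H$-invariant subgroups of $N$ containing $H\cap N$.

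If $N$ is abelian, every element of $\mathcal L$ is normal in $G$, so $\ell=1$. Hence $N=T_1\times\cdots\times T_k$, where the $T_i$ are non-abelian simple groups permuted transitively by $H$. Let $\pi_i$ be the projections, put $T:=T_1$, and let $A\le\Aut(T)$ be the group induced by $\nor HT$.

For an $A$-invariant subgroup $V$ of $T$, put $\widetilde V:=\langle V^h\mid h\in H\rangle$. This is the direct product of $k$ copies of $V$, one in each $T_i$. If $S\in\mathcal L$, then $V:=\pi_1(S)$ is $A$-invariant and $S\le\widetilde V\in\mathcal L$. So each coatom of $\mathcal L$ either has the form $\widetilde V$ or projects onto every $T_i$. By Fact~\ref{f:scott}, a coatom of the second kind has index divisible by $|T|$.

Let $\widetilde V_1,\ldots,\widetilde V_t$ be the coatoms of the first kind. As \eqref{main2} fails, for each prime $r$ dividing $|T|$ some $|T:V_i|$ is prime to $r$. In particular $t\ge2$, and so every $V_i$ is non-trivial. The group $\nor T{V_i}$ is therefore proper and $A$-invariant, so it equals $V_i$. Identifying $T$ with its inner automorphism group, we get $A\cap T\le V_i$.

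Put $V_*:=V_1\cap\cdots\cap V_t$. Then $\OO_{AT}(AV_*)$ is isomorphic to the lattice of $A$-invariant subgroups $V$ with $V_*\le V\le T$. The map $V\mapsto\widetilde V$ embeds this lattice in the interval of $\mathcal L$ above $\widetilde V_*$. It is onto, because that interval consists of the intersections of the $\widetilde V_i$.

So the pair $AV_*<AT$ satisfies Hypothesis~\ref{hyp}, and its lattice is coprime of rank $t$. By Theorems~\ref{thrm:alt} and~\ref{thrm:spor} and the classification of the finite simple groups, $T$ is of Lie type. By Corollary~\ref{cor:lie}, we have $t\le3$ and we may assume that $V_1$ is parabolic.

As $\ell\ge4$, there is a coatom $\Delta$ of the second kind. By Fact~\ref{f:scott} and the transitivity of $H$, there are $j\ne1$ and an isomorphism $\theta:T\to T_j$ with
$$\pi_j(x)=\theta(\pi_1(x))\quad\text{for all }x\in\Delta.$$
In particular $\Delta\cap T=1$.

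The element $S:=\Delta\cap\widetilde V_1$ of $\mathcal L$ is covered by $\widetilde V_1$, and $S\ne1$ because $\ell>2$. So $V:=\pi_1(S)$ is non-trivial, and $S<\widetilde V\le\widetilde V_1$. Hence $V=V_1$, and therefore $\theta(V_1)=\pi_j(S)=\pi_j(\widetilde V_1)$.

Let $R$ be a non-trivial characteristic subgroup of $V_1$. Then $\theta(R)=\pi_j(\widetilde R)$. Moreover, $S\widetilde R$ is an element of $\mathcal L$ properly containing $S$, so $S\widetilde R=\widetilde V_1$. Thus
$$\pi_j(x)\in\theta(\pi_1(x)R)\quad\text{for all }x\in\widetilde V_1.$$
For $x\in V_1$ we have $\pi_j(x)=1$, so $x\in R$. This shows that $V_1$ is characteristically simple.

As $V_1$ is a proper parabolic subgroup, $O_p(V_1)\neq1$. So $V_1$ is an abelian, self-normalizing Sylow $p$-subgroup of the simple group $T$. This contradicts Burnside's normal complement theorem.\qed

\section{Large Boolean lattices arising from diagonal subgroups}\label{sec:construction}

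Here we prove Theorem~\ref{thrm:totient}\eqref{tot2}. The groups come from the construction that Kurzweil~\cite{kurz} used to represent the dual of an overgroup lattice. What we add is the choice of lattice and the computation of $\hat\varphi$.

Let $L:=\Sym(3)^\ell$ act coordinatewise on $\Omega:=\{1,2,3\}^\ell$. For $I\subseteq\{1,\ldots,\ell\}$, agreement in all the coordinates in $I$ is an $L$-invariant equivalence relation. There are no others. Indeed, suppose that two equivalent points differ in coordinate $i$. Apply the transposition in that coordinate which fixes the first point. This gives two equivalent points differing only in coordinate $i$, and then all such pairs are equivalent.

Let $T:=\Alt(5)$ and $G:=T^\Omega\rtimes L$. Let $N_I$ be the group of functions $\Omega\to T$ that depend only on the coordinates in $I$, and put $H:=N_\emptyset L$. By Fact~\ref{f:scott}, a subgroup of $T^\Omega$ containing the constant functions consists of all the functions that are constant on the parts of some partition of $\Omega$. If the subgroup is $L$-invariant, then so is the partition. Hence
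$$\OO_G(H)=\{N_IL\mid I\subseteq\{1,\ldots,\ell\}\}$$
is Boolean of rank $\ell$, and $|N_IL:H|=60^{3^{|I|}-1}$. Therefore
$$\frac{\hat\varphi(H,G)}{|G:H|}=\sum_{j=0}^\ell(-1)^ju_j,\qquad\text{where } u_j:=\binom\ell j60^{1-3^j}.$$

Take $\ell=3601=60^2+1$. Then $u_0=1$, $u_1=1+60^{-2}$ and $u_2<60^{-4}$. For $1\le j<\ell$ we have $u_{j+1}/u_j\le\ell\cdot60^{-6}<1$. So the alternating sum is at most
$$u_0-u_1+u_2<-60^{-2}+60^{-4}<0.$$

To increase the rank by one, replace $H<G$ with $H\times\Sym(2)<G\times\Sym(3)$. An intermediate subgroup meets $\Sym(3)$ in a subgroup that contains $\Sym(2)$ and is normal in the projection to $\Sym(3)$. So the intersection equals the projection, and the intermediate subgroup is a direct product. The new lattice is thus Boolean, and $\hat\varphi$ is multiplied by $2$.\qed

\section{Application to Brown's problem}\label{sec:brown}

The following lemma is a relative form of Brown's factorization of the probabilistic zeta function~\cite{br}.

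\begin{lemma}\label{l:mult}
If $\OO_G(H)$ is Boolean and $N\unlhd G$, then $\hat\varphi(H,G)=\hat\varphi(H,HN)\,\hat\varphi(HN,G)$.
\end{lemma}
\begin{proof}
As the lattice is Boolean, $K\mapsto(K\cap HN,KN)$ is an isomorphism onto $\OO_{HN}(H)\times\OO_G(HN)$. So $\mu(H,K)=\mu(H,K\cap HN)\,\mu(HN,KN)$. Moreover,
$$|KN:K|=|N:K\cap N|=|HN:K\cap HN|.$$
Thus $|G:K|=|HN:K\cap HN|\,|G:KN|$, and the sum factors.
\end{proof}

The congruence in the next proof was used in~\cite{BP} for subgroups of prime power index. The case of rank at most $3$ is known~\cite{LMPS}, and we include the short argument.

\begin{proof}[Proof of Theorem~$\ref{thrm:totient}$]
Part~\eqref{tot2} was proved in Section~\ref{sec:construction}. For part~\eqref{tot1}, suppose first that $\OO_G(H)$ is Boolean of rank $\ell$. We argue by induction on $\ell$. By Lemma~\ref{l:mult}, we may assume that no normal subgroup $N$ satisfies $H<HN<G$.

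If $\ell\ge4$, Theorem~\ref{thrm:main} gives a prime $r$ dividing $|G:K|$ for every member $K\ne G$. Hence
$$\hat\varphi(H,G)\equiv\mu(H,G)=(-1)^\ell\pmod r,$$
and $\hat\varphi(H,G)\ne0$.

Let $\ell\le3$ and put $n:=|G:H|$. For $\ell=0$ and $\ell=1$, the value of $\hat\varphi(H,G)$ is $1$ and $n-1$, respectively. For $\ell=2$ it is at least $n-2(n/2)+1=1$. For $\ell=3$, our assumption shows that no coatom is normal. By Lemma~\ref{l:normal}, $H$ then has index at least $3$ in every atom. So
$$\hat\varphi(H,G)\ge n-3(n/3)+3\cdot2-1>0.$$

Now let $\OO_G(H)$ be distributive. Let $K_1$ be the join of its atoms and let $K_2$ be the meet of its coatoms. The lattices $\OO_{K_1}(H)$ and $\OO_G(K_2)$ are Boolean. Moreover, $\mu(H,K)=0$ unless $K\le K_1$, and $\mu(K,G)=0$ unless $K\ge K_2$. Therefore
$$\hat\varphi(H,G)=|G:K_1|\,\hat\varphi(H,K_1)\ne0\qquad\text{and}\qquad\chi(H,G)=\pm\hat\varphi(K_2,G)\ne0.$$

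Finally, a contractible complex has reduced Euler characteristic zero, so the coset poset is not contractible. If the coset poset of a Boolean overgroup lattice is Cohen--Macaulay, then $\hat\varphi(H,G)$ is its top reduced Betti number \cite[Section~1]{BP}, and so it is non-negative. Hence the coset posets of the examples in part~\eqref{tot2} are not Cohen--Macaulay.
\end{proof}

\begin{thebibliography}{99}
\bibitem{abr}P.~Abramenko, \textit{Twin Buildings and Applications to S-Arithmetic Groups}, Lecture Notes in Math. \textbf{1641}, Springer, 1996.

\bibitem{asch}M.~Aschbacher, Overgroup lattices in finite groups of Lie type containing a parabolic, \textit{J. Algebra} \textbf{382} (2013), 71--99.

\bibitem{BL}R.~Baddeley, A.~Lucchini, On representing finite lattices as intervals in subgroup lattices of finite groups, \textit{J. Algebra} \textbf{196} (1997), 1--100.

\bibitem{BP}M.~Balodi, S.~Palcoux, On Boolean intervals of finite groups, \textit{J. Combin. Theory Ser. A} \textbf{157} (2018), 49--69.

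\bibitem{br}K.~S.~Brown, The coset poset and probabilistic zeta function of a finite group, \textit{J. Algebra} \textbf{225} (2000), 989--1012.

\bibitem{carter}R.~W.~Carter, \textit{Finite Groups of Lie Type: Conjugacy Classes and Complex Characters}, Wiley, 1985.

\bibitem{atlas}J.~H.~Conway, R.~T.~Curtis, S.~P.~Norton, R.~A.~Parker, R.~A.~Wilson, \textit{Atlas of Finite Groups}, Oxford University Press, 1985.

\bibitem{DLP}H.~Dietrich, M.~Lee, T.~Popiel, The maximal subgroups of the Monster, \textit{Adv. Math.} \textbf{469} (2025).

\bibitem{DM}J.~D.~Dixon, B.~Mortimer, \textit{Permutation Groups}, Graduate Texts in Math. \textbf{163}, Springer, 1996.

\bibitem{GLS}D.~Gorenstein, R.~Lyons, R.~Solomon, \textit{The Classification of the Finite Simple Groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{howlett}R.~B.~Howlett, On the degrees of Steinberg characters of Chevalley groups, \textit{Math. Z.} \textbf{135} (1974), 125--135.

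\bibitem{jones}G.~A.~Jones, Primitive permutation groups containing a cycle, \textit{Bull. Aust. Math. Soc.} \textbf{89} (2014), 159--165.

\bibitem{kurz}H.~Kurzweil, Endliche Gruppen mit vielen Untergruppen, \textit{J. Reine Angew. Math.} \textbf{356} (1985), 140--160.

\bibitem{LMPS}A.~Lucchini, M.~Moscatiello, S.~Palcoux, P.~Spiga, Boolean lattices in finite alternating and symmetric groups, \textit{Forum Math. Sigma} \textbf{8} (2020); numbering as in arXiv:1911.04516.

\bibitem{NW}S.~P.~Norton, R.~A.~Wilson, The maximal subgroups of $F_4(2)$ and its automorphism group, \textit{Comm. Algebra} \textbf{17} (1989), 2809--2824.

\bibitem{or}O.~Ore, Structures and group theory. II, \textit{Duke Math. J.} \textbf{4} (1938), 247--269.

\bibitem{pJA}S.~Palcoux, Dual Ore's theorem on distributive intervals of finite groups, \textit{J. Algebra} \textbf{505} (2018), 279--287.

\bibitem{scott}L.~L.~Scott, Representations in characteristic $p$, \textit{Proc. Sympos. Pure Math.} \textbf{37} (1980), 319--331.

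\bibitem{tim}F.~G.~Timmesfeld, Subgroups of Lie type groups containing a unipotent radical, \textit{J. Algebra} \textbf{323} (2010), 1408--1431.

\bibitem{wilson}R.~A.~Wilson, Maximal subgroups of sporadic groups, \textit{Contemp. Math.} \textbf{694} (2017), 57--72; arXiv:1701.02095.

\bibitem{zi}K.~Zsigmondy, Zur Theorie der Potenzreste, \textit{Monatsh. Math. Phys.} \textbf{3} (1892), 265--284.
\end{thebibliography}
\end{document}
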